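\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm,lmodern}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}
\title{The Range of the Strong Triangle Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\DEF}[1]{\textit{\textbf{#1}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\maketitle

\begin{abstract}
The strong triangle conjecture concerns the codes $X\cup\{a^n\}$ where $X$ consists of $n$ words of $a^*ba^*$. Cordero obtained it when $n$ has at most three prime factors or is of the form $p^kq$.

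We prove it for infinitely many other $n$, of the form $4pq$. We show that it fails for $n=72$ and for every $n$ with five distinct prime divisors, and that the Zhang and Shum conjecture on finite maximal codes fails with it. For both conjectures, the number of valid orders $n\le x$ outside Cordero's list has exact order of magnitude $x\log\log x/\log x$. That list is therefore incomplete, but it accounts for almost all valid orders.
\end{abstract}

\section*{Introduction}

Let $\A$ be a finite alphabet with $a,b\in\A$. A set of words is a \DEF{code} if no word factors over it in two ways, and a code is \DEF{maximal} if no other code over $\A$ contains it. Our general reference is~\cite{BPR}. A finite maximal code contains exactly one power $a^n$, and $n$ is called its \DEF{order}.

We identify a word $a^iba^j$ with the point $(i,j)$, and we write $[n]=\{0,\dots,n-1\}$. A set of points has the \DEF{triangle property} if, for every $k$, at most $k$ of its points satisfy $i+j<k$. Perrin and Sch\"utzenberger~\cite{PS} asked whether every code contained in $a^*ba^*$ has this property. Shor~\cite{Shor} showed that the answer is no, and smaller examples appear in~\cite{Cordero19}. Three restricted versions of the question have been proposed. We state them for a fixed order $n$.
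\begin{itemize}
\item The \DEF{triangle conjecture}: for every finite maximal code $M$ of order $n$, the set $M\cap a^*ba^*$ has the triangle property.
\item The \DEF{Zhang and Shum conjecture}~\cite{ZS}: for every such $M$, every word $\omega$ and every $k\le n$, at most $k$ pairs $(i,j)$ satisfy $a^i\omega a^j\in M^*$ and $i+j<k$.
\item The \DEF{strong triangle conjecture}~\cite{Cordero}: every $n$-cbc has the triangle property.
\end{itemize}
Here an $n$-\DEF{cbc} (complete bayonet code) is a set $X\subseteq a^{[n]}ba^{[n]}$ of $n$ words such that $X\cup\{a^n\}$ is a code. Each statement implies the one above it, because
\[
C_M(\omega):=\{(i\bmod n,\ j\bmod n) : a^i\omega a^j\in M^*\}
\]
is always an $n$-cbc (Proposition~1.3 and Theorem~1.4 of~\cite{Cordero}).

Zhang and Shum treated prime orders, and De Felice~\cite{Felice} treated products of two primes. Cordero~\cite{Cordero} obtained the strong conjecture for the \DEF{cbc Haj\'os numbers}: the products of at most three primes and the numbers $p^kq$ with $p,q$ prime. Recently, De Felice, Gilburg, Perrin and Reutenauer~\cite{DGPR} disproved the commutative equivalence conjecture, which would have implied the triangle conjecture. Their code has order $3$, so it satisfies the inequalities above.

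In this paper we ask for which orders the last two conjectures hold. We prove the following.
\begin{enumerate}
\item All three conjectures hold for $n=4pq$, where $p,q\ge29$ are primes congruent to $1$ modulo $4$ (Theorem~\ref{th:positive}). These are not cbc Haj\'os numbers.
\item The last two conjectures fail for every multiple of $72$ or $90$, for every $n$ with at least five distinct prime divisors, and for every $n$ with prime divisors $p_1<p_2<p_3<p_4$ such that $p_4\ge p_2p_3$ (Corollary~\ref{cor:negative}).
\item These two results match in order of magnitude. For each of the last two conjectures, the number of valid orders $n\le x$ that are not cbc Haj\'os numbers lies between two constant multiples of $x\log\log x/\log x$ (Theorem~\ref{th:count}).
\end{enumerate}
We do not settle the first conjecture: our counterexamples use a word $\omega$ other than $b$.

Section~1 introduces \textit{frames}, a closed form of Cordero's borders, and proves the inequality for $k=n-1$ for every $n$. Section~2 treats the orders $4pq$. Section~3 builds cbc without the triangle property, and Section~4 realizes them in finite maximal codes. Section~5 counts the valid orders. We end with the questions that remain.

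\section{Frames}

In this section we attach to each cbc two families of subsets of $\Z_n$.

A pair $(R,L)$ of subsets of $\Z_n$ is a \DEF{factorization} if each element of $\Z_n$ is uniquely a sum $r+\ell$ with $r\in R$ and $\ell\in L$. Each set is then a \DEF{complement} of the other. A \DEF{Krasner factorization} is a pair of subsets of $[n]$ for which this holds with $[n]$ in place of $\Z_n$ and ordinary sums.

We identify a set of words with its formal sum, we put $a^R=\sum_{r\in R}a^r$, and we write $\equiv_n$ for equality modulo the relation $a^n=1$. Following~\cite{Cordero}, the pair $(R,L)$ \DEF{borders} $X$ if
\[
a^RXa^L\equiv_n a^{[n]}ba^{[n]}.
\]
Write $a^RX\equiv_n\sum_{k\in[n]}a^kba^{R_k}$. We call the multisets $R_k$ the \DEF{sections} of $a^RX$, and we define the sections of $Xa^L$ symmetrically. Thus $(R,L)$ borders $X$ if and only if all sections of $a^RX$ are complements of $L$, and if and only if all sections of $Xa^L$ are complements of $R$.

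\begin{definition}
Let $\mathcal F^\perp$ denote the family of common complements of the members of $\mathcal F$. A \DEF{frame} is a pair $(\RR,\LL)$ of non-empty families with $\RR=\LL^\perp$ and $\LL=\RR^\perp$. It borders $X$ if every pair in $\RR\times\LL$ does.
\end{definition}

If the frame borders $X$ and $(R,L)\in\RR\times\LL$, then the sections of $a^RX$ lie in $\RR$ and those of $Xa^L$ lie in $\LL$.

\begin{proposition}\label{prop:frame}
Every cbc is bordered by a frame.
\end{proposition}

\begin{proof}
Let $Y\circ_hX$ be the set of points $(i,j')$ such that $(i,j)\in Y$, $(i',j')\in X$ and $j+i'\equiv h \pmod n$ for some $j,i'$. By Proposition~3.3 of~\cite{Cordero}, one factorization $(P,Q)$ borders $X$ and all its iterated compositions. Let $\mathcal F$ consist of $P$ and the sections of $a^PY$, where $Y$ runs over $X$ and these compositions. Then $Q\in\mathcal F^\perp$, and for $R\in\mathcal F$ the sections of $a^RX$ are again in $\mathcal F$. So every pair in $\mathcal F\times\mathcal F^\perp$ borders $X$. For $L\in\mathcal F^\perp$, the sections of $Xa^L$ therefore lie in $\mathcal F^\perp$. Hence the frame $(\mathcal F^{\perp\perp},\mathcal F^\perp)$ borders $X$.
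\end{proof}

The next lemma is due in substance to Zhang and Shum~\cite{ZS}.

\begin{lemma}\label{lem:krasner}
A cbc bordered by a Krasner factorization $(U,V)$ has the triangle property.
\end{lemma}

\begin{proof}
For a point $(i,j)$ of the cbc $X$, write $i=u+v$ and $j=u'+v'$ with $u,u'\in U$ and $v,v'\in V$. Two points with the same pair $(v,u')$ would give a coefficient at least $2$ in $a^UXa^V$. So $(i,j)\mapsto u'+v$ is injective on $X$, and $u'+v\le i+j$.
\end{proof}

We also need a classical fact on factors of prime cardinality.

\begin{lemma}\label{lem:prime}
If $(R,B)$ is a factorization of a cyclic group and $|B|=t$ is prime, then $R$ is invariant under translation by $t(x-y)$ for all $x,y\in B$.
\end{lemma}

\begin{proof}
By the dilation theorem~\cite{Tijdeman,Sands}, $(R,eB)$ is a factorization for every $e$ prime to $|B|$. Let $\chi\ne1$ be a character whose sum over $R$ is non-zero. Then $\sum_{x\in B}\chi(x)^e=0$ for $0<e<t$. By Newton's identities the numbers $\chi(x)$ have the same $t$-th power. So $\chi(t(x-y))=1$, and Fourier inversion concludes.
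\end{proof}

We call a frame \DEF{periodic} if the members of one of its families have a common non-zero period.

\begin{proposition}\label{prop:three}
Suppose that a frame of $\Z_n$ contains no Krasner factorization. Then $n$ has at least four prime factors, counted with multiplicity. If it has exactly four, then the frame is not periodic and the cardinality of each member is a product of two primes.
\end{proposition}

\begin{proof}
Suppose that all members of $\RR$ are invariant under $d\Z_n$, where $d$ is a proper divisor of $n$. Reducing both families modulo $d$ gives a frame of $\Z_d$. If the reduced frame contains a Krasner factorization $(U,V)$, then the original one contains the Krasner factorization $(U+d[n/d],V)$.

Suppose next that the members of $\LL$ have prime cardinality $t$. Let $H$ be the subgroup generated by the sets $L-L$, $L\in\LL$. By Lemma~\ref{lem:prime}, all members of $\RR$ are invariant under $tH$. If $tH=0$, the members of $\LL$ are cosets of $H$. In both cases the frame is periodic. It is also periodic if $n>1$ and one family consists of singletons.

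Both remarks are symmetric in $\RR$ and $\LL$. The statement follows by induction on the number of prime factors.
\end{proof}

\begin{remark}
This recovers Theorem~6.5 of~\cite{Cordero} for products of at most three primes. We gave a proof because the route taken there uses that a cbc with a Krasner border is periodic (Proposition~4.4 and Theorem~4.7 of~\cite{Cordero}). That step fails for the $8$-cbc $a^{\{0,2\}}ba^{\{0,1\}}\cup a^{\{1,3\}}ba^{\{4,5\}}$, which is bordered by $(\{0,1,4,5\},\{0,2\})$. We do not use it.
\end{remark}

One of the triangle inequalities needs no hypothesis on the order.

\begin{proposition}\label{prop:long}
Every $n$-cbc contains a word of length at least $n$.
\end{proposition}

\begin{proof}
Let $(\RR,\LL)$ border $X$. Put $X(x,y)=\sum_{(i,j)\in X}x^iy^j$ and $R(x)=\sum_{r\in R}x^r$. Let $E$ be the set of $n$-th roots of unity at which some $R\in\RR$ does not vanish. Let $E'$ consist of $1$ and the $n$-th roots of unity outside $E$.

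For $n$-th roots of unity $\xi,\eta$ we have $R(\xi)X(\xi,\eta)=\sum_k\xi^kR_k(\eta)$ with $R_k\in\RR$. Hence $X$ vanishes at all points of $E\times E'$ except $(1,1)$. By the theorem of Alon and F\"uredi~\cite{AF}, such a polynomial has degree at least $|E|+|E'|-2=n-1$.
\end{proof}

\section{Orders $4pq$}

In this section we extend the strong triangle conjecture beyond the cbc Haj\'os numbers.

\begin{theorem}\label{th:positive}
Let $p,q\ge29$ be primes congruent to $1$ modulo $4$, possibly equal. Every $4pq$-cbc has the triangle property.
\end{theorem}

Given odd integers $p,r\ge3$ and $m=pr$, we call two integers \DEF{adjacent} if their difference $d$ satisfies
\[
d\equiv2 \pmod 4,\qquad\text{or}\qquad p\mid d\ \text{ and }\ m\nmid d .
\]
A \DEF{clique} is a set of pairwise adjacent integers. We call $i$ the \DEF{row} and $j$ the \DEF{column} of a point $(i,j)$. A set of points is \DEF{admissible} if any two of its points with equal or adjacent rows have adjacent columns.

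The theorem follows from Lemma~\ref{lem:krasner} and Propositions~\ref{prop:structure} and~\ref{prop:counting} below.

\subsection{Structure}

We use the following result (Theorem~5.5 of~\cite{SS}, recalled as Lemma~5.2 in~\cite{Cordero}). If $(R,L)$ is a factorization of $\Z_n$, $n>1$, and $|L|$ has at most two distinct prime divisors, then $R$ or $L$ lies in a coset of a proper subgroup.

\begin{proposition}\label{prop:structure}
Let $m$ be a product of two odd primes and let $X$ be a $4m$-cbc with no Krasner border. Then $X$ or its transpose is admissible for some factorization $m=pr$ into primes.
\end{proposition}

\begin{proof}
Let $n=4m$ and let $(\RR,\LL)$ border $X$. By Proposition~\ref{prop:three}, this frame is not periodic and each cardinality is a product of two primes. By the result just quoted, in one of the two families every member lies in a coset of a proper subgroup. After transposing $X$ we may assume that this family is $\RR$. Write $|L|=tt'$ for $L\in\LL$, with $t,t'$ prime.

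If $R\in\RR$ lies in one class modulo a prime $\pi\mid n$, we say that it has type $\pi$. Each $L\in\LL$ then splits into $\pi$ classes modulo $\pi$. Up to translation, each class is a complement of $R$ in $\pi\Z_n$. In particular $\pi\in\{t,t'\}$.

Suppose that type $t$ occurs. Let $H_t$ be the subgroup generated by the multiples of $t$ in the sets $L-L$, $L\in\LL$. A class of $L$ tiles $H_t$, so $|H_t|=t'u$ for some divisor $u$ of $|R|$. If $u=1$, these classes are cosets of $H_t$ and the frame is periodic. So $u>1$. By Lemma~\ref{lem:prime}, the members of type $t$ are invariant under the subgroup $t'H_t$ of order $u$.

As the frame is not periodic, $t\ne t'$ and both types occur. Likewise $|H_{t'}|=tw$ with $w>1$, and the members of type $t'$ are invariant under the subgroup of order $w$. Non-periodicity gives $\gcd(u,w)=1$. Hence $|R|=uw$, $H_t=tw\Z_n$ and $H_{t'}=t'u\Z_n$.

If $w=t'$, each class of $L$ modulo $t'$ would be a union of classes modulo $t$, and $t'$ would divide $t$. So $w\neq t'$, and similarly $u\ne t$. Thus $tw$ and $t'u$ are coprime, and we may assume $t=w=2$, $t'=p$, $u=r$.

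Two elements of $L$ with the same parity are now congruent modulo $4$, and two elements congruent modulo $p$ are congruent modulo $m$. So $L$ contains no adjacent pair, and every clique of $2r$ elements of $\Z_n$ belongs to $\RR$. Any adjacent pair lies in such a clique, of one of two forms:
\begin{itemize}
\item two cosets of $4p\Z_n$ whose difference is $2$ modulo $4$;
\item $r$ cosets of $2m\Z_n$ that are congruent modulo $p$ and distinct modulo $m$.
\end{itemize}
Conversely, a member of type $2$ is invariant under $4p\Z_n$. It meets two classes modulo $4$, since its complement in $2\Z_n$ meets only one. So it has the first form. In the same way a member of type $p$ has the second form. Thus all members of $\RR$ are cliques.

Finally, take two points of $X$ with equal or adjacent rows $i,i'$. Some $R\in\RR$ contains $-i$ and $-i'$. The two columns are distinct elements of one section of $a^RX$, so they are adjacent.
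\end{proof}

\subsection{Counting points}

\begin{proposition}\label{prop:counting}
Let $p,r\ge29$ be congruent to $1$ modulo $4$, and let $k\le4m$. An admissible set $X\subseteq\{(i,j)\in\N^2:i+j<k\}$ has at most $k$ points.
\end{proposition}

\begin{proof}
We argue by induction on $k$. The definition of adjacency gives three facts.
\begin{itemize}
\item[(F1)] If $j,j'$ are adjacent and distinct modulo $p$, every integer adjacent to both is congruent to $j$ or $j'$ modulo $4p$.
\item[(F2)] If $j\equiv j'\pmod p$ have opposite parities, every integer adjacent to both is congruent to them modulo $p$.
\item[(F3)] If two points of $X$ have non-adjacent columns and rows congruent modulo $p$, then these rows are congruent modulo $m$.
\end{itemize}

\medskip\noindent\textit{Cliques.}
The \textit{level} of a column $j$ is $\lfloor j/p\rfloor$. By (F1), a clique is either \textit{straight}, that is, contained in one class modulo $p$, or \textit{split} between two classes modulo $4p$ that are distinct modulo $p$.

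Suppose that all its levels are less than $H\le4r$. In a straight clique, two levels congruent modulo $r$ differ by $2r$. So a straight clique has at most
\[
f(H):=\min(H,r)+\max(0,\min(H-2r,r))
\]
elements. A split clique has at most $2\lceil H/4\rceil$ elements. For $H\ge2$ this is at most $f(H)$, except that it equals $f(H)+1=r+1$ for $H\in\{2r-1,2r\}$.

For $c\in[p]$, the \textit{class} $c$ consists of the rows $c+ph$ with $0\le h<H_c:=\lceil(k-c)/p\rceil$. Its \textit{surplus} $\sigma$ is its number of points minus $H_c$. We must show that the surpluses have sum at most $0$.

The rows with $\lfloor h/r\rfloor$ even form the \textit{lower part} of the class, and the others form its \textit{upper part}. The rows of a part are pairwise adjacent, so its columns are distinct and form a clique. Their levels are less than $H_c$ and $H_c-r$ respectively. Note that $f(H)+f(H-r)=H$ for $r\le H\le4r$.

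\medskip\noindent\textit{Small values of $k$.}
If $k\le2p$, group the rows in pairs $\{i,i+2\}$ with $i\equiv0,1\pmod4$. A pair carries at most two points, and at most one if $i+2\ge k$, so $|X|\le k$. If $2p<k\le m$, no surplus is positive. If $m<k\le2m-2p$, the rows below $m$ carry at most $pr=m$ points, and the others carry at most $k-m$ by induction.

So let $k>2m-2p$. Every surplus is at most $1$, and we may assume that some class has surplus $1$. There are two cases, in which we name the parts of every class as follows.
\begin{itemize}
\item[I.] That class has $H_c\in\{2r-1,2r\}$. Let $S$ be the upper part, $F$ the lower part, $N=r$ and $K=H_c-r$.
\item[II.] That class has $H_c\in\{3r-1,3r\}$. Let $S$ be the lower part, $F$ the upper part, $N=3r$ and $K=H_c$.
\end{itemize}
As $c$ varies, $K$ takes at most two consecutive values in $[N-2,N+1]$, each on an interval. A \textit{block} is a set of four consecutive classes with the same $K$. Since $p\ge29$, we can choose at least six disjoint blocks that leave out at most six classes. It is therefore enough to prove that
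\begin{equation}\label{eq:block}
\text{every block has total surplus at most }-1.
\end{equation}

\medskip\noindent\textit{Deficits and peaks.}
Number the rows of each part $0,1,2,\dots$ in increasing order. For $h<r$, the rows numbered $h$ in $S$ and $F$ differ by $m$. The levels in row $h$ are less than $K-h$ for $S$, and less than $K-N+2r-h$ for $F$.

Let $\delta=f(K)-|S|\ge0$. If $\delta\le2$, then $S$ is too large to be split. Call the levels in $[N-r,K)$ \textit{high}. If $S$ is straight and $K\le N$, it misses at most $\delta$ high levels. If $K=N+1$ and $\delta=0$, it has a column of level $N-1$.

When $K\in\{N-1,N\}$, a \textit{peak} is a pair of columns of $F$ that are distinct modulo $p$ and have levels at least $2r-2$. These columns lie in rows $0$ or $1$ of $F$, and row $1$ is possible only if $K=N$. We have $\sigma\le1-\delta$, and $\sigma\le-\delta$ if there is no peak.

Suppose that $\delta\le2$ and that there is a peak. One of its columns, $e$, is not congruent modulo $p$ to those of $S$. Then (F3) gives:
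\begin{itemize}
\item[(L)] All high columns $j$ of $S$ with $j\not\equiv e+2\pmod 4$ lie in one row of $S$, which has the same number as the row of $e$ in $F$.
\end{itemize}

\medskip\noindent\textit{A reference class.}
Fix a class of surplus $1$, with $K=K_0\in\{N-1,N\}$. It has $\delta=0$ and a peak $e,e'$. Its part $S$ contains $z+ph$ for every high level $h$, for some $z\in[p]$. Put $E=(e+4p\Z)\cup(e'+4p\Z)$. The elements of $E$ have the same parity. Their levels are $0$ or $1$ modulo $4$, and all are $0$ modulo $4$ if $K_0=N-1$.

Some high column of $S$ is adjacent to neither $e$ nor $e'$. Indeed, if $e\equiv z\pmod p$, take $e+p(N-2r)=e\pm m$, and similarly for $e'$. Otherwise take any high column of the opposite parity. By (F3), $e$ and $e'$ lie in the same row $u$. Let $\ell=u\pm m$ be the row of $S$ with the same number. By (F1) and (F3), row $\ell$ contains all high columns of $S$ outside $E$, and these include both parities.

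Let $v=\min(u,\ell)$. Call a row \textit{bad} if it is congruent to $u+2$ or $\ell+2$ modulo $4$, that is, to $v+2$ or $v+3$. From now on, congruences between rows are modulo $4$. By (F1) and (F2):
\begin{itemize}
\item[(B0)] The columns in rows $\equiv u+2$ belong to $E\setminus\{e,e'\}$. The columns in rows $\equiv\ell+2$ are congruent to $z$ modulo $p$, and are not at distance $0$ or $m$ from a column of row $\ell$.
\end{itemize}
This has three consequences.
\begin{itemize}
\item[(B1)] A column in a bad row with level in $[N-r,K_0)$ belongs to $E$.
\item[(B2)] The two columns of a peak cannot both lie in bad rows.
\item[(B3)] If rows $0$ and $1$ of $S$ are bad in some class, then $\sigma\le-\min(\delta,2)$.
\end{itemize}
For (B3), suppose that $\delta\le2$ and that there is a peak. Then $S$ has two consecutive levels in $[N-r,N-2)$ that are $2$ and $3$ modulo $4$. By (L), one of these two columns lies in a bad row, against (B1).

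In a block, we denote by $C_i$ the class $c\equiv v+i\pmod4$, and we write $\sigma_i,\delta_i$ accordingly.

\medskip\noindent\textit{Proof of~\eqref{eq:block} in case I.}
Here $v=u$ and $\ell\equiv v+1$. Row $\ell$ has columns of levels $2$, $3$, $r-3$ and $r-2$, and these are not levels of $E$. By (B0), bad rows have no column of these levels. Rows $\equiv v+3$ also have no column of these levels increased by $r$.

In $C_1$, rows $0$ and $1$ of $S$ are bad. In $C_2$, row $0$ of $S$ and rows $0,1$ of $F$ are bad.

If $K=r-2$, then $S$ misses level $r-3$ in $C_1$, so $\sigma_1\le-1$, and no surplus in the block is positive. If $K=r-1$, then $\delta_1\ge2$ and $\delta_2\ge1$ in the same way. So $\sigma_1\le-2$ by (B3) and $\sigma_2\le-1$ by (B2). Both subcases give~\eqref{eq:block}.

Let $K\in\{r,r+1\}$. Exchange the rows numbered $2$ between the two parts of $C_1$, and the rows numbered $1$ between the two parts of $C_2$. The new parts $S',F'$ still give cliques. The row brought into $S'$ is $\equiv v+3$, so its columns are congruent modulo $p$, and their levels are less than $2r$. Hence a split $S'$ has at most $(r+1)/2+(r+3)/4\le r-3$ points. A straight $S'$ has at most one level in each class modulo $r$.

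If $K=r+1$, then $S'$ has no level $r-2$ or $2r-2$ in $C_1$. So $\sigma_1\le-1$, and no surplus in the block is positive.

If $K=r$, then in $C_2$ the part $S'$ has no level $r-2$ or $2r-2$, and $F'$ has no peak by (B2). So $\sigma_2\le-1$. In $C_1$, the part $S'$ has no level congruent to $r-2$ or $r-3$ modulo $r$, so $|S'|\le r-2$. If equality holds, the levels $2$ and $3$ occur in the original rows of $S$. As in (L), a peak would put one of them in a bad row, so $F'$ has no peak. Thus $\sigma_1\le-2$, and~\eqref{eq:block} holds.

\medskip\noindent\textit{Proof of~\eqref{eq:block} in case II.}
Here $v=\ell$ and $N\equiv3\pmod4$, so $K_0-1$ is not a level of $E$. The column of that level in the reference class lies in row $\ell$. So $\ell$ is row $0$ of $S$, and the reference class is $\equiv v$.

In any block, rows $0$ and $1$ of $S$ are bad in $C_2$. Suppose that $\delta_2=0$. If $K\le K_0$, then (B1) puts the columns of levels $K-1$ and $K-2$ in $E$, although their parities differ. If $K=K_0+1$, it puts the column of level $K_0-1$ in $E$. Both are impossible, so $\sigma_2\le-1$ by (B3). This settles the blocks with no positive surplus.

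For any other block, take one of its classes of surplus $1$ as the reference. Then $K=K_0$ and $\sigma_0=1$. In $C_1$, rows $0,1$ of $F$ are bad, so $\sigma_1\le-\delta_1$ by (B2). In $C_2$ and $C_3$, row $0$ of $S$ is bad, so level $K-1$ is missing. If~\eqref{eq:block} fails, we must therefore have
\[
\delta_1=0,\qquad\delta_2=\delta_3=1,\qquad\text{and }C_3\text{ has a peak}.
\]
By (L), row $0$ or row $1$ of $S$ in $C_3$ contains three of every four consecutive high levels below $K-1$. By (B1) it is row $1$. So $K=N$, and this row, which is $\equiv v$, has columns of both parities.

Let $j$ and $j+p$ be the columns of levels $N-2$ and $N-1$ in $C_1$. The second lies in row $0$, which is $\equiv v+1$. The first lies in that row or in row $1$, which is $\equiv\ell+2$. In the latter case, (B0) shows that $j\equiv z\pmod p$ and that $j$ is not in row $\ell$. The reference class then has $j$ in row $\ell+p\equiv v+1$. In both cases $j$ and $j+p$ occur in rows $\equiv v+1$. By (F2), no row $\equiv v+3$ has a column of level $N-2$.

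Both $C_2$ and $C_3$ have a column of level $N-2$. It must lie in row $0$ of $S$ for $C_2$, and in row $1$ of $S$ for $C_3$. These two rows are adjacent, and the second has columns of both parities. By (F2) the two columns are congruent modulo $p$, hence equal. This contradicts admissibility.
\end{proof}

\section{Cbc without the triangle property}

In this section we build counterexamples to the strong triangle conjecture. We use the two-dimensional factorizations that go back to de Bruijn~\cite{Bruijn} and appear in Section~5.2 of~\cite{Cordero}. As in Shor's code, different rows carry different sets of columns. We also let the set of rows vary with the column.

Fix integers $p,q,r,t\ge2$, not necessarily prime, such that $m=pr$ and $s=qt$ are coprime. Let $n=ms$, so that $\Z_n=\Z_m\times\Z_s$. A \DEF{box} is a set $A\times B$, where $A\subseteq\Z_m$ is a system of residues modulo $p$ and $B\subseteq\Z_s$ is a system of residues modulo $q$. Let $\RR$ be the family of common complements of all boxes, and let $\LL=\RR^\perp$. We call $(\RR,\LL)$ the \DEF{box frame}.

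The family $\RR$ contains the cosets of $pq\Z_n$ and the two sets
\[
R_1=p[r]+mq[t],\qquad R_2=q[t]+sp[r].
\]
Indeed, each of these has $rt$ elements. Moreover, any difference of two of its elements is a non-zero multiple of $p$ in $\Z_m$ or a non-zero multiple of $q$ in $\Z_s$, and no box has such a difference.

Choose a box $L_j$ for each $j\in R_1$, all containing a common element $\ell$, and put
\begin{equation}\label{eq:X}
X=\bigl(\{\ell\}\times R_2\bigr)\ \cup\ \bigcup_{j\in R_1}\bigl(L_j\setminus\{\ell\}\bigr)\times\{j\}.
\end{equation}
Proposition~\ref{prop:realize} will show that $X$ is of the form $C_M(b)$ for a finite maximal code $M$ of order $n$. In particular it is an $n$-cbc.

\begin{proposition}\label{prop:violate}
Suppose that $p<q$ and that some $z\in[p]$ satisfies
\begin{equation}\label{eq:cond}
(m+z)\bmod q\ \ge\ p\qquad\text{and}\qquad z+(p-1)s<m+p.
\end{equation}
Put $k=m(q+1)<n$. Then some set~\eqref{eq:X} has at least $k+1$ points with $i+j<k$. Such a $z$ exists whenever $p<q$ and $(p-1)s\le m$.
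\end{proposition}

\begin{proof}
Let $\ell=m+z$. For $j\in p[r]$, let $L_j$ be the box $z+s[p]+m[q]$. The elements of $[p]\cup\{\ell\}$ are distinct modulo $q$, and $\ell\equiv z\pmod m$. So some box contains $[p]\cup\{\ell\}$, and we take it as $L_j$ for the other $j$. We count three disjoint sets of points.

First, for $j\in p[r]$ and $i\in L_j$ we have
\[
i+j\le z+(p-1)s+m(q-1)+m-p<k.
\]
This gives $(pq-1)r$ points with $i\neq\ell$.

Second, the $pr$ points of $[p]\times(mq+p[r])$ satisfy $i+j<k$.

Third, write $r=ut+w$ with $0<w<t$, which is possible as $r$ and $t$ are coprime. The $(r+1)$-th smallest element of $R_2$ is
\[
spu+qw=mq-(p-1)qw<mq-z=k-\ell.
\]
So row $\ell$ gives at least $r+1$ points. The total is $pqr+pr+1=k+1$.

Finally, $q\nmid m$ and $p<q$, so the intervals $m+[p]$ and $[p]$ of $\Z_q$ are different. Hence some $z\in[p]$ satisfies the first condition of~\eqref{eq:cond}. The second follows from $(p-1)s\le m$.
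\end{proof}

\begin{example}\label{ex:72}
Take $(p,r,q,t)=(2,4,3,3)$ and $z=0$. We obtain a $72$-cbc containing
\[
a^{\{0,9,16,17,25\}}ba^{\{0,2,4,6\}}\ \cup\ a^{\{0,1\}}ba^{\{24,26,28,30\}}\ \cup\ a^8ba^{\{0,3,6,18,21\}}.
\]
These are $33$ words of length at most $32$.
\end{example}

\section{Finite maximal codes}

In this section we realize the sets~\eqref{eq:X} in finite maximal codes, without changing the order. We work over $\A=\{a,b,c\}$ and pass to two letters at the end.

Consider a polynomial $M=a^n+M_+\in\N\langle\A\rangle$, where $M_+$ contains no word of $a^*$. Once $I,J\ge\deg M$, the coefficient of $a^I\omega a^J$ in the series $M^*=(1-M)^{-1}$ depends only on $\omega$ and on $I,J$ modulo $n$. These coefficients define a multiset $C_M(\omega)$, which is the set of the introduction when $M$ is a code.

A frame \DEF{borders} $M$ if it borders every $C_M(\omega)$. Equivalently, for $(R,L)\in\RR\times\LL$, the series $a^RM^*a^L$ has coefficient $1$ on every word that begins and ends with sufficiently many letters $a$. In that case $M$ is a finite maximal code. Indeed, the coefficient of $\omega$ in $M^*$ is at most the multiplicity of $(0,0)$ in $C_M(\omega)$, so $M$ is a code. Every word is a factor of a word of $M^*$, so $M$ is maximal (Theorem~2.5.13 of~\cite{BPR}).

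\begin{definition}
A set $X$ is \DEF{realizable} in a frame if $X=C_M(b)$ for some $M$ that is bordered by the frame and contains $a^ica^{n-1-i}$ for all $i\in[n]$.
\end{definition}

\subsection{Exchanging rows and columns}

The next lemma changes a code while keeping its frame. It is in the spirit of the internal transformations of bifix codes (Chapter~6 of~\cite{BPR}). Its first step is a composition of the kind used by Lam~\cite{Lam}.

\begin{lemma}\label{lem:exchange}
Let $X$ be realizable in $(\RR,\LL)$, and let $D=\{j:(i,j)\in X\}$ for some $i$. Let $D'\subseteq\Z_n$ satisfy $a^{D'}a^L\equiv_na^Da^L$ for all $L\in\LL$. Then replacing $\{i\}\times D$ by $\{i\}\times D'$ gives a realizable set. The symmetric statement holds for columns, with $\RR$ in place of $\LL$.
\end{lemma}

\begin{proof}
Let $M$ realize $X$. Each point of $X$ comes from exactly one word of $M\cap a^*ba^*$. For such a word $x$, the polynomial $M_1=M-x+Mx$ satisfies $M^*=(1+x)M_1^*$. So $C_{M_1}(\omega)=C_M(\omega)$ for all $\omega$. Among the words with a single letter other than $a$, the only change is that $x$ becomes $a^nx$.

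After repeating this operation, we may assume that the words giving row $i$ are the $wa^j$ with $j\in D$, for one word $w\in a^*b$. Here $D$ is now lifted to $\N$, and we lift $D'$ too.

Choose $J\ge\deg M+\max(D\cup D')$ and $K$ with $Kn\ge J$. Put $Y=a^{n[K]}M_+$. For a series $G$, let $G_\ge$ be its restriction to the words beginning with $a^J$, and let $G_<=G-G_\ge$. Define
\[
T=(a^DY)_<+(a^{D'}Y)_\ge+a^{D'}a^{Kn},\qquad M'=M-wa^D+wT.
\]
The polynomial $M'$ has non-negative coefficients. Its words in $a^*ba^*$ give the required set, and its words in $a^*\cup a^*ca^*$ are those of $M$. It remains to see that the frame borders $M'$.

Fix $L\in\LL$ and put $F=M^*a^L$. Write $G\approx G'$ if, for some $N$, the two series agree on all words ending with $a^N$. From $F=MF+a^L$ we get $F\approx(a^{Kn}+Y)F$. Every word of $Y$ contains a letter other than $a$, so
\[
TF\approx(a^DF)_<+(a^{D'}F)_\ge .
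\]
Let $N\ge\deg M+\max L$. The coefficient of $a^J\omega a^N$ in $a^DF$ is the coefficient of $a^J$ in $a^Da^{L'}$ modulo $a^n=1$, where $L'$ is the section of $C_M(\omega)a^L$ of index $N$. The same holds for $D'$. Since $L'\in\LL$, the hypothesis gives $(a^{D'}F)_\ge\approx(a^DF)_\ge$. Hence $TF\approx a^DF$.

Therefore $(1-M')F=a^L+G$, where $G=w(a^D-T)F\approx0$. Every word of $G$ contains $b$, so $M'^*G\approx0$. It follows that $M'^*a^L\approx M^*a^L$. Multiplying on the left by $a^R$ shows that the frame borders $M'$.
\end{proof}

\subsection{A starting code}

We return to the notation of Section~3.

\begin{lemma}\label{lem:start}
The set
\[
X_0=\{(i,j)\in\Z_n^2:\ i\bmod m\in[p],\quad p\mid j,\quad s\mid i+j+1\}
\]
is realizable in the box frame.
\end{lemma}

\begin{proof}
We first build a code of order $m$ in which all lengths are congruent modulo $s$. For $i\in[p]$, choose $e_i\ge0$ with $p\mid e_i$ and $e_i\equiv p-1-i\pmod s$. The set
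\[
Z_0=\{a^p\}\cup\bigcup_{i\in[p]}\bigl(a^ib\A^{e_i}\cup a^ic\A^{p-1-i}\bigr)
\]
is a maximal prefix code whose lengths are congruent to $p$ modulo $s$.

Let $h\in[r]$ and $x\in Z_0\setminus\{a^p\}$. If $x\in a^*ba^*$, choose $e(x,h)\ge0$ divisible by $r$ and congruent to $r-1-h$ modulo $s$. Otherwise put $e(x,h)=r-1-h$. The set
\[
Z=\{a^m\}\cup\bigcup_{x,h}Z_0^{\,e(x,h)}\,x\,a^{ph}
\]
is a maximal suffix code over the alphabet $Z_0$. Its lengths are congruent to $m$ modulo $s$. It contains all the words $a^ica^{m-1-i}$, and $C_Z(b)=[p]\times p[r]$.

We have $Z-1=P(\A-1)S$, where $P$ is the set of proper prefixes of $Z_0$ and $S$ is the set of proper suffixes of $Z$ over $Z_0$. So $SZ^*P=\A^*$. Since $S\cap a^*=a^{p[r]}$ and $P\cap a^*=a^{[p]}$, the pair $(p\Z_m,[p])$ borders every $C_Z(\omega)$. The complements of $[p]$ in $\Z_m$ are the cosets of $p\Z_m$. Hence $(p\Z_m,A)$ borders $C_Z(\omega)$ for every system $A$ of residues modulo $p$. In other words, the sections of $C_Z(\omega)a^A$ are again such systems.

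Now let $M=Z^s$. It has order $n$ and contains all the words $a^ica^{n-1-i}$. As $m$ is prime to $s$, the monoid $M^*$ consists of the words of $Z^*$ whose length is divisible by $s$. Thus
\[
C_M(\omega)=\{(i,j):\ (i,j)\bmod m\in C_Z(\omega),\quad s\mid i+j+|\omega|\}.
\]
In particular $C_M(b)=X_0$.

For a box $L=A\times B$, a section of $C_M(\omega)a^L$ is the product of a section of $C_Z(\omega)a^A$ and a translate of $B$. It is therefore a box. So $(R,L)$ borders $C_M(\omega)$ for all $R\in\RR$ and all boxes $L$. The sections of $a^RC_M(\omega)$ then lie in $\RR$, and the whole frame borders $M$.
\end{proof}

\begin{proposition}\label{prop:realize}
Every set~\eqref{eq:X} is realizable in the box frame.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:exchange} to $X_0$ in four rounds.

The rows of a non-empty column $j$ of $X_0$ form the subset $[p]\times\{\beta\}$ of $\Z_m\times\Z_s$, where $\beta=-1-j$. Replace $\beta$ by the element $\beta'\in[q]$ congruent to it modulo $q$. This is allowed, because $[p]\times\{\beta\}$ and $[p]\times\{\beta'\}$ can be completed to boxes by adding the same set.

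The non-empty rows now form the box $[p]\times[q]$, and the columns of each row form a coset of $pq\Z_n$. In the second round, replace each of these cosets by $R_1$. Each column $j\in R_1$ then carries the box $[p]\times[q]$, which we replace by $L_j$ in the third round. Row $\ell$ now carries all of $R_1$, which we finally replace by $R_2$. The last three rounds exchange members of $\RR$, or members of $\LL$, so they are allowed.
\end{proof}

\begin{theorem}\label{th:negative}
Under the hypotheses of Proposition~\ref{prop:violate}, the Zhang and Shum conjecture fails for every multiple of $n=pqrt$. It fails over the alphabet $\{a,b\}$, for a word $\omega$ that begins and ends with $b$.
\end{theorem}

\begin{proof}
Let $M$ realize the set $X$ of Proposition~\ref{prop:violate}. Put $\omega=ca^{Nn-1}ba^{Nn-1}c$ with $N$ large. For $(i,j)\in X$, with $i,j\in[n]$, we have
\[
a^i\omega a^j=\bigl(a^ica^{n-1-i}\bigr)\bigl(a^{(N-1)n+i}ba^{(N-1)n+j}\bigr)\bigl(a^{n-1-j}ca^j\bigr)\in M^*M_+ .
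\]
For $d\ge1$, the set $M_d=\{a^{nd}\}\cup a^{n[d]}M_+$ is a maximal prefix code over $M$. So it is a finite maximal code of order $nd$, and $M^*M_+\subseteq M_d^*$. Hence at least $k+1$ pairs with $i+j<k$ satisfy $a^i\omega a^j\in M_d^*$.

To pass to two letters, apply the substitution $a\mapsto a$, $b\mapsto ba$, $c\mapsto bb$. Since $\{a,ba,bb\}$ is a maximal prefix code, the image of $M_d$ is a finite maximal code of the same order.
\end{proof}

\begin{corollary}\label{cor:negative}
The Zhang and Shum conjecture and the strong triangle conjecture both fail for $n$ in each of the following cases:
\begin{enumerate}
\item $n$ is a multiple of $72$ or of $90$;
\item $n$ has prime divisors $p_1<p_2<p_3<p_4$ with $p_4\ge p_2p_3$;
\item $n$ has five prime divisors $p_1<\dots<p_5$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $72$, use Example~\ref{ex:72}. In the other cases take for $(p,r,q,t)$ respectively $(2,5,3,3)$, $(p_1,p_4,p_2,p_3)$ and $(p_1,p_4p_5,p_2,p_3)$. Each satisfies $(p-1)s\le m$.
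\end{proof}

\section{The number of valid orders}

In this section we show that Theorem~\ref{th:positive} and Corollary~\ref{cor:negative} match up to a constant factor. We use standard estimates for primes, which can be found in~\cite{MV}.

\begin{theorem}\label{th:count}
Let $\mathcal G$ be the set of orders for which the strong triangle conjecture holds, or the set of orders for which the Zhang and Shum conjecture holds. There are constants $c_1,c_2>0$ such that, for large $x$,
\[
c_1\frac{x\log\log x}{\log x}\le\bigl|\{n\in\mathcal G:\ n\le x,\ n\text{ is not a cbc Haj\'os number}\}\bigr|\le c_2\frac{x\log\log x}{\log x}.
\]
Moreover,
\[
\bigl|\{n\in\mathcal G:n\le x\}\bigr|\sim\frac{x(\log\log x)^2}{2\log x}.
\]
\end{theorem}

\begin{proof}
The lower bound follows from Theorem~\ref{th:positive} and the prime number theorem for the progression $1$ modulo $4$.

We prove the upper bound for all $n\in\mathcal G$ with at least four prime factors, counted with multiplicity. The asymptotic formula then follows from Section~1 and Landau's count of the products of at most three primes.

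Suppose first that $n$ has at most three distinct prime divisors. Then $n=\pi^en'$, where $\pi$ is prime, $e\ge2$, and $n'$ has at most two distinct prime divisors. There are $O(y\log\log y/\log y)$ such $n'\le y$. Summing over $\pi^e\le\sqrt x$ gives the required bound, and the larger $\pi^e$ contribute $O(x^{3/4})$.

By Corollary~\ref{cor:negative}, the remaining $n$ have exactly four prime divisors $p_1<p_2<p_3<p_4$, with $p_4<p_2p_3$. Those with $p_1p_2p_3p_4<x^{2/3}$ number $O(x^{2/3}\log^4x)$. For the others $p_3^5>x^{2/3}$, so $p_3>x^{1/8}$. Among them, $O(x^{7/8})$ are divisible by $p_3^2$ or $p_4^2$.

We are left with $n=dp_3p_4$, where $d=p_1^\alpha p_2^\beta$. Fix $d$ and put $y=x/d$. By Chebyshev's bound, the range $U<p_3\le2U$ contributes
\[
O\!\left(\frac{U}{\log x}\cdot\frac{\min(p_2U,\,y/U)}{\log x}\right)
\]
pairs $(p_3,p_4)$. Summing over the powers of two $U\le\sqrt y$ gives $O(y\log p_2/\log^2x)$. Finally, Mertens' estimates give $\sum_d(\log p_2)/d=O(\log x\log\log x)$, and the upper bound follows.
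\end{proof}

\section*{Conclusion and perspectives}

The main question left open is the triangle conjecture itself, that is, the case $\omega=b$. Proposition~\ref{prop:realize} gives finite maximal codes $M$ for which $C_M(b)$ does not have the triangle property. However, Lemma~\ref{lem:exchange} raises exponents by multiples of $n$, so the actual words of $M\cap a^*ba^*$ are too long to give a counterexample. What our codes do show is that the conjecture cannot be proved by reducing exponents modulo $n$, which is how the cases above were obtained.

We also do not have an exact description of $\mathcal G$. The orders $4pq$ outside Theorem~\ref{th:positive} are natural next cases. They include $36$ and $60$, the only numbers below $72$ that are not cbc Haj\'os numbers.

\end{document}
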